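\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{maintheo}{Main Theorem}
\newtheorem*{contheo}{Contraction Theorem}
\newtheorem{pro}{Proposition}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newcommand{\diff}{\operatorname{Diff}}
\newcommand{\orb}{\operatorname{Orb}}
\newcommand{\ind}{\operatorname{Ind}}
\newcommand{\vep}{\varepsilon}

\title{Weak periodic orbits inside homoclinic classes:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
X.~Wang proved that every non-hyperbolic homoclinic class $H(p)$ of a $C^1$-generic diffeomorphism contains periodic orbits, homoclinically related to $p$, with a Lyapunov exponent as close to $0$ as one likes. We give a short proof of this theorem. The original argument builds a cycle between $p$ and a weakly hyperbolic set, using two infinite sequences of perturbations. Here no such cycle is needed. By a shadowing argument it suffices to make one partial Birkhoff sum large along a homoclinic orbit. This is done by two independent applications of Hayashi's connecting lemma, each at a single point.
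\end{abstract}

\section{Introduction}

\subsection{Background and main result}

Let $M$ be a closed Riemannian manifold and $\diff^1(M)$ its space of $C^1$ diffeomorphisms. The work of Ma\~n\'e \cite{M2}, Aoki \cite{Ao} and Hayashi \cite{H1} on the stability conjecture shows that a generic diffeomorphism which is not hyperbolic has \emph{weak} periodic orbits, that is, periodic orbits with a Lyapunov exponent arbitrarily near $0$.

Two hyperbolic periodic orbits are \emph{homoclinically related} if the unstable manifold of each meets the stable manifold of the other transversely. The \emph{homoclinic class} $H(p)$ is the closure of the union of the orbits related to $\orb(p)$. When $H(p)$ is not hyperbolic, the classical methods give weak periodic orbits near it. If the class is not isolated, these may all lie outside it. Wang \cite{W} showed that they can be found inside.

\begin{maintheo}[Wang]
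There is a residual set $\mathcal R\subset\diff^1(M)$ such that, for every $f\in\mathcal R$, every non-hyperbolic homoclinic class $H(p)$ of $f$ and every $c>0$, some periodic orbit homoclinically related to $\orb(p)$ has a Lyapunov exponent in $(-c,c)$.
\end{maintheo}

Before \cite{W}, Bonatti, Gan and Yang \cite{BGY} had treated classes with a dominated splitting one of whose bundles is already uniformly hyperbolic. Crovisier, Sambarino and Yang \cite{CSY} had treated diffeomorphisms far from homoclinic tangencies. To our knowledge \cite{W} is the only proof of the general case; later work such as \cite{CCGWY} quotes it.

That proof selects a set $K\subset H(p)$ on which the contraction is weak, and joins $p$ to $K$ and $K$ to $p$ by true orbits. The second connection must not destroy the first. This requires three new perturbation results. Two of them compose infinitely many perturbations, and one of these extends the topological towers and the connecting lemma for pseudo-orbits of \cite{BC}.

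The proof below uses no result of \cite{W} and no new perturbation lemma. It never has to preserve one connection while creating another.

\subsection{The main theorem for one bundle}

Suppose that $H(p)$ has a dominated splitting $E\oplus F$ with $\dim E=\ind(p)$, the stable dimension of $p$. We call $E$ \emph{contracting at the period} if there are $m\geq1$ and $a>0$ such that $\frac1m\log\|Df^m|_E\|$ has mean at most $-a$ on every periodic orbit homoclinically related to $\orb(p)$. By submultiplicativity, $m$ may then be replaced by any of its multiples.

\begin{contheo}
Let $f$ be $C^1$-generic, and let $E\oplus F$ be a dominated splitting on $H(p)$ with $\dim E=\ind(p)$. If $E$ is contracting at the period, then it is uniformly contracting.
\end{contheo}

The Main Theorem follows by a known argument of Yang and Gan \cite{YG}, which we recall in Section~\ref{reduction}. Theorem~A of \cite{W} also covers splittings with $\dim E<\ind(p)$. That extension is not needed for the Main Theorem, and we do not reprove it.

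\subsection{Three propositions for the Contraction Theorem}

Take a function slightly larger than $\log\|Df|_E\|$ and sum it along a homoclinic orbit, starting when the orbit leaves $p$. The \emph{height} of the orbit is the largest of the partial sums.

Proposition~\ref{bounded} says that contraction at the period bounds the heights. Proposition~\ref{select} says that if $E$ is not contracting, then $H(p)$ contains long pieces of orbit that stay away from Pliss points. Proposition~\ref{high} turns these pieces into homoclinic orbits of unbounded height.

The simplification comes from looking at partial sums. Once an orbit has climbed, it does not matter how it returns to $p$. So the climb and the return can be created separately, and genericity brings us back to $f$ in between.

Several ingredients are borrowed. Lemma~\ref{glue} is the shadowing lemma of Liao and Gan \cite{L1,Gan}, with Gan's rescaling proof. Proposition~\ref{select} is a form of Liao's selecting lemma \cite{L2,We}. The closing argument for Proposition~\ref{bounded} is in the tradition of \cite[Theorem II.1]{M2} and \cite{BGY}. Three ideas come from \cite{W}: to use an almost bi-Pliss point with a weak past, to get back into the class along the stable manifold of a Pliss point, and to adjust an average by spending time near $p$. Perturbing at the point where orbits enter a neighborhood of a given set is a device of \cite{Cr}, also used in \cite{W}.

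\subsection{Plan of the paper}

Section~\ref{prelim} states all the results that we quote. Section~\ref{reduction} reduces the Main Theorem to the Contraction Theorem. Section~\ref{strings} derives the latter from the three propositions, which are proved in Sections~\ref{p1}, \ref{p2} and~\ref{p3}.

\section{Preliminaries}\label{prelim}

\subsection{Notation}

For a continuous function $\chi$ on $M$, let $\|\chi\|=\max|\chi|$ and, for $n\geq0$,
\[
S_n\chi(x)=\sum_{j=0}^{n-1}\chi(f^jx),\qquad
S_n^-\chi(x)=\sum_{j=1}^{n}\chi(f^{-j}x),\qquad
S_{-n}\chi=-S_n^-\chi .
\]
We write $S_n\chi(x,g)$ when the diffeomorphism is $g$. The backward orbit $\orb^-(x)$ includes $x$. The invariant manifolds of the orbit of $p$ are denoted by $W^s(p)$ and $W^u(p)$. A \emph{homoclinic point} is a transverse intersection point of the two. Such points form a dense subset of $H(p)$.

An invariant splitting $E\oplus F$ is \emph{dominated} if there are $m\geq1$ and $\lambda<1$ such that $\|Df^m|_{E(x)}\|\,\|Df^{-m}|_{F(f^mx)}\|\leq\lambda$ for all $x$. A dominated splitting with bundles of constant dimension is continuous and extends to the closure of its base.

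\subsection{Perturbation tools}

\begin{theo}[Connecting lemma \cite{H2,WX}; see also \cite{Cr}]\label{connect}
For every neighborhood $\mathcal U$ of $f$ there is $\nu\geq1$ such that every non-periodic point $z$ has arbitrarily small neighborhoods $U'\subset U$ with the following property. Put $\Delta=U\cup f(U)\cup\dots\cup f^\nu(U)$. Let $a,a'\notin\Delta$ and $k,l\geq1$ satisfy $f^k(a)\in U'$ and $f^{-l}(a')\in U'$. Then there are $g\in\mathcal U$, equal to $f$ outside $\Delta$, and $m\geq1$ such that $g^m(a)=a'$ and
\[
\{a,g(a),\dots,g^m(a)\}\subset\{a,\dots,f^k(a)\}\cup\Delta\cup\{f^{-l}(a'),\dots,a'\}.
\]
\end{theo}

The next two lemmas are used only in Section~\ref{reduction}; they are recorded in this form in \cite[Section 2]{XW}. A \emph{$\theta$-perturbation along $\orb(q)$} is a family of linear isomorphisms $T_xM\to T_{f(x)}M$, $x\in\orb(q)$, each $\theta$-close to $Df(x)$. It is \emph{hyperbolic} if its product over the period has no eigenvalue of modulus one.

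\begin{lem}[Gourmelon \cite{Go}]\label{gourmelon}
For every neighborhood $\mathcal U$ of $f$ there is $\theta>0$ with the following property. Let $\orb(q)\neq\orb(p)$ be homoclinically related hyperbolic periodic orbits. Consider a path of hyperbolic $\theta$-perturbations along $\orb(q)$ that starts at $Df$. Then some $g\in\mathcal U$ agrees with $f$ on both orbits, keeps them homoclinically related, and has the endpoint of the path as its derivative along $\orb(q)$.
\end{lem}

\begin{lem}[Ma\~n\'e {\cite[Lemma II.3]{M1}}]\label{mane}
Let $P$ be a union of periodic orbits along which all $\theta$-perturbations are hyperbolic, for some $\theta>0$. Then $E^s\oplus E^u$ is dominated over $P$. Moreover there are $m\geq1$, $C\geq1$ and $\lambda\in(0,1)$ such that, for every $q\in P$ of period $\tau\geq m$, with $k=\lfloor\tau/m\rfloor$,
\[
\prod_{i=0}^{k-1}\|Df^m|_{E^s(f^{im}q)}\|\leq C\lambda^k,\qquad
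\prod_{i=0}^{k-1}\|Df^{-m}|_{E^u(f^{-im}q)}\|\leq C\lambda^k .
\]
\end{lem}

\subsection{Generic properties}

Fix a countable base $\mathcal B$ of $M$ that is closed under finite unions. Fix also a countable dense $\mathbb Q$-subspace $\mathcal F\subset C^0(M,\mathbb R)$ containing $1$. The following properties hold for generic $f$.
\begin{itemize}
\item[(G1)] Every periodic point is hyperbolic (Kupka--Smale). In particular there are finitely many of each period.
\item[(G2)] Every homoclinic class is a chain recurrence class \cite{BC}.
\item[(G3)] Periodic orbits of the same index in one homoclinic class are homoclinically related \cite{GW,ABCDW}.
\item[(G4)] If $\mathcal O$ is one of the open sets $\mathcal O_0,\mathcal O_1,\mathcal O_2\subset\diff^1(M)$ defined in Sections~\ref{reduction} and~\ref{p3}, and $f\in\overline{\mathcal O}$, then $f\in\mathcal O$.
\end{itemize}
Property (G4) holds because the boundary of an open set is nowhere dense, and only countably many sets occur. Indeed, each is defined by rational numbers and elements of $\mathcal B$ and $\mathcal F$, through a condition on a point $p_g$. Here $p_g$ stands for \emph{some} hyperbolic periodic point of $g$ with a prescribed period, in a prescribed element of $\mathcal B$. We always prescribe these so that $p$ is the only such point for $f$.

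Let $\mathcal R$ be the residual set of those $f$ such that both $f$ and $f^{-1}$ satisfy (G1)--(G4). From now on $f\in\mathcal R$ and $H=H(p)$. The class of a sink or a source is hyperbolic, so we assume that $p$ is a saddle.

\section{From exponents to products of norms: reduction of the Main Theorem}\label{reduction}

Let $P$ be the union of the periodic orbits homoclinically related to $\orb(p)$. Suppose that none has an exponent in $(-c,c)$, for some rational $c>0$. Assuming the Contraction Theorem, we show that $H$ is hyperbolic.

Let $\mathcal O_0$ be the open set of those $g$ having a periodic orbit homoclinically related to $p_g$ with an exponent in $(-c,c)$. By (G4), some neighborhood $\mathcal U$ of $f$ misses $\mathcal O_0$. Let $\theta$ be given by Lemma~\ref{gourmelon}, so small that all linear maps $\theta$-close to $Df$ are invertible and all $\theta$-perturbations along $\orb(p)$ are hyperbolic.

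Suppose that a $\theta$-perturbation along some orbit in $P$ is not hyperbolic. Join $Df$ to it by a segment, and stop just before the first non-hyperbolic parameter. Lemma~\ref{gourmelon} then gives an element of $\mathcal U\cap\mathcal O_0$, which is impossible. So Lemma~\ref{mane} applies to $P$, and $H=\overline P$ has a dominated splitting $E\oplus F$ with $\dim E=\ind(p)$.

Take logarithms in Lemma~\ref{mane} and average over the points of an orbit. The mean of $\log\|Df^m|_E\|$ is at most $\log\lambda+\frac1k\log C$. By (G1), it is therefore at most $\frac12\log\lambda$ on all but finitely many orbits in $P$. Replacing $m$ by a large multiple takes care of the exceptions. Thus $E$ is contracting at the period, and so is $F$ for $f^{-1}$. The Contraction Theorem, applied to $f$ and to $f^{-1}$, shows that $H$ is hyperbolic. \qed

\section{Strings and heights: proof of the Contraction Theorem}\label{strings}

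For the rest of the paper we assume the hypotheses of the Contraction Theorem.

\subsection{Adapted norms}

\begin{lem}\label{norms}
There are $\varphi,\psi\in\mathcal F$, a rational $\vep>0$, and continuous Euclidean norms $|\cdot|$ on $E$ and $F$ such that:
\begin{itemize}
\item[(a)] for $x\in H$, we have $|Dfv|\leq e^{\varphi(x)}|v|$ on $E(x)$ and $|Dfv|\geq e^{\psi(x)}|v|$ on $F(x)$;
\item[(b)] $\psi>\varphi+10\vep$ on $H$;
\item[(c)] $\varphi<-10\vep$ and $\psi>10\vep$ on $\orb(p)$;
\item[(d)] $\varphi$ has mean less than $-10\vep$ on every periodic orbit homoclinically related to $\orb(p)$.
\end{itemize}
\end{lem}

\begin{proof}
On $H$ put
\[
\bar\varphi(x)=\tfrac1m\log\|Df^m|_{E(x)}\|,\qquad
\bar\psi(x)=-\tfrac1m\log\|Df^{-m}|_{F(f^mx)}\|,
\]
where $m$ is a large multiple of the integer given by contraction at the period. Then $\bar\varphi<\bar\psi$ on $H$, $\bar\varphi<0<\bar\psi$ on $\orb(p)$, and the means of $\bar\varphi$ in (d) are at most $-a$. So (b)--(d) hold for a small $\vep$ and all $\varphi,\psi\in\mathcal F$ close enough to $\bar\varphi,\bar\psi$ on $H$. Choose them with $\varphi>\bar\varphi$ and $\psi<\bar\psi$ on $H$.

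Cut $Df^n$ into blocks of length $m$ and two short ends, in each of the $m$ possible ways. Averaging the resulting bounds on the logarithm of the norm gives a constant $C$ with
\[
\|Df^n|_{E(x)}\|\leq Ce^{S_n\bar\varphi(x)},\qquad
\|Df^{-n}|_{F(x)}\|\leq Ce^{-S_n^-\bar\psi(x)} .
\]
Hence the series
\[
|v|^2=\sum_{n\geq0}e^{-2S_n\varphi(x)}\|Df^nv\|^2,\qquad
|w|^2=\sum_{n\geq0}e^{2S_n^-\psi(x)}\|Df^{-n}w\|^2
\]
converge uniformly for unit vectors $v\in E(x)$ and $w\in F(x)$. Shifting the index gives (a).
\end{proof}

We write $\varphi_i=\varphi+i\vep$ for $i=3,4,5$.

\subsection{Gluing strings}

\begin{defi}
A finite or half-infinite piece of orbit, with at least two terms, is a \emph{$\sigma$-string} if the following hold.
\begin{itemize}
\item If it has a first term $x$, then $S_n\varphi(x)\leq-\sigma n$ for all $n$ up to its length.
\item If it has a last term $y$, then $S_n^-\psi(y)\geq\sigma n$ for all $n$ up to its length.
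\end{itemize}
A point of $H$ is \emph{bi-Pliss} if both of its half-orbits are $\vep$-strings.

A \emph{$\delta$-chain} is a sequence of strings, infinite in both directions of time, in which the last term of each string is at distance less than $\delta$ from the first term of the next. Deleting the last terms turns it into a pseudo-orbit $(x_k)_{k\in\mathbb Z}$.
\end{defi}

\begin{lem}[Liao, Gan]\label{glue}
There is a neighborhood $V\in\mathcal B$ of $H$, on which (b) holds, with the following property. For every $\eta>0$ there is $\delta>0$ such that, for every $\delta$-chain of $\vep$-strings contained in $V$, some point $\xi$ satisfies $d(f^k\xi,x_k)\leq\eta$ for all $k$. This distance tends to $0$ along any half-infinite string of the chain. If the chain is periodic, then so is $\xi$.
\end{lem}

\begin{proof}
Extend the splitting and the norms continuously to a neighborhood of $H$, and put $|v|=\max(|v^E|,|v^F|)$. On a finite string $(x,\dots,f^nx)$, give the $k$-th term the weight $r_k$ defined by
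\[
\log r_k=\max\Big\{\sum_{j=0}^{k-1}\big(\varphi(f^jx)+\tfrac\vep2\big),\ -\sum_{j=k}^{n-1}\big(\psi(f^jx)-\tfrac\vep2\big)\Big\}.
\]
On a half-infinite string, use only the sum that is finite. The weights are at most $1$, equal $1$ at the endpoints of strings, and tend to $0$ along half-infinite strings. An increment of the maximum of two sequences lies between their increments. So along the pseudo-orbit
\[
\varphi(x_k)+\tfrac\vep2\leq\log(r_{k+1}/r_k)\leq\psi(x_k)-\tfrac\vep2 .
\]
For $v\in T_{x_k}M$ with $|v|\leq\rho$, let
\[
G_k(v)=r_{k+1}^{-1}\exp_{x_{k+1}}^{-1}\circ f\circ\exp_{x_k}(r_kv).
\]
Jumps occur only where $r_{k+1}=1$, so $G_k(0)=O(\delta)$. Fix $\theta>0$ with $e^{-\vep/2}+\theta<1$. If $V$, $\rho$ and $\delta$ are small enough, then (a) and the uniform continuity of $Df$ give $G_k=A_k\oplus B_k+R_k$. Here $A_k$ and $B_k$ are linear on $E$ and $F$, with $|A_k|,|B_k^{-1}|\leq e^{-\vep/2}$, and $R_k$ is $\theta$-Lipschitz. The equations $v_{k+1}=G_k(v_k)$ become
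\[
v^E_{k+1}=A_kv_k^E+R_k^E(v_k),\qquad
v_k^F=B_k^{-1}\big(v^F_{k+1}-R^F_k(v_k)\big).
\]
For $\delta$ small compared with $\rho$, the right-hand sides define a contraction of the set of sequences with $\sup|v_k|\leq\rho$. Its fixed point is unique, hence periodic if the chain is periodic. The point $\xi=\exp_{x_0}(r_0v_0)$ satisfies $d(f^k\xi,x_k)=O(\rho r_k)$. It remains to take $\rho$ small compared with $\eta$.
\end{proof}

Fix $O,O'\in\mathcal B$ with $\orb(p)\subset O\subset\overline O\subset O'\subset V$, such that (c) holds on $O'$ and $\orb(p)$ is the only orbit contained in $\overline{O'}$. Fix $\eta_0>0$ so small that
\begin{itemize}
\item $\varphi$ and $\psi$ vary by less than $\vep$ between points at distance at most $\eta_0$;
\item the closed $\eta_0$-neighborhoods of $H$ and $\overline O$ lie in $V$ and $O'$ respectively.
\end{itemize}
Let $\delta_0$ be given by Lemma~\ref{glue} for $\eta_0$.

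\begin{lem}\label{close}
There is $\delta_1>0$ with the following property. Consider a periodic $\delta_1$-chain of $2\vep$-strings contained in $H$, one of which starts within $\delta_1$ of a bi-Pliss point $x$. Then $\varphi$ has mean less than $-9\vep$ along the chain.
\end{lem}

\begin{proof}
Take $\delta_1<\delta_0/2$ from Lemma~\ref{glue} for $\eta=\min(\eta_0,\delta_0/2)$. The chain is shadowed by a periodic orbit in $V$. Let $q$ be the point of this orbit that shadows the start of the given string. Then $d(q,x)<\delta_0$, and both half-orbits of $q$ are $\vep$-strings.

By Lemma~\ref{glue} we can glue the past of $x$ to the future of $q$, and the past of $q$ to the future of $x$. So $q$ lies in the chain recurrence class of $x$, which is $H$ by (G2). By (a), $q$ has index $\dim E$. By (G3), it is homoclinically related to $p$. Now (d) and the choice of $\eta_0$ give the bound.
\end{proof}

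\subsection{The three propositions}

Let $\Gamma$ be the set of homoclinic points $u$ with $\orb^-(u)\subset O'$. The \emph{height} of $u\in\Gamma$ is
\[
h(u)=\max_{n\geq0}S_n\varphi_5(u).
\]
The maximum exists because $\varphi_5<0$ on $\orb(p)$. Define also
\[
Q_N=\{x\in H: S_n\varphi_3(x)\leq0\text{ for }1\leq n\leq N\},\qquad Q=\bigcap_{N\geq1}Q_N .
\]
The sets $Q_N$ are compact, decreasing, and contain $\orb(p)$. The points of $Q$ are the \emph{Pliss points}.

\begin{pro}\label{bounded}
The function $h$ is bounded on $\Gamma$.
\end{pro}

\begin{pro}\label{select}
If $E$ is not uniformly contracting, then for some $N$ the set $H\setminus Q_N$ contains arbitrarily long pieces of orbit.
\end{pro}

\begin{pro}\label{high}
If for some $N$ the set $H\setminus Q_N$ contains arbitrarily long pieces of orbit, then $h$ is unbounded on $\Gamma$.
\end{pro}

Together they prove the Contraction Theorem. Only the last one involves perturbations.

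\section{Closing up a high homoclinic orbit: proof of Proposition~\ref{bounded}}\label{p1}

Suppose that $u_n\in\Gamma$ and $h_n=h(u_n)\to\infty$. Write $s_n(t)=S_t\varphi_5(u_n)$ for $t\in\mathbb Z$, and choose $k_n\geq0$ with $s_n(k_n)=h_n$. Since $\varphi_5<-5\vep$ on $O'$, there is a least $j_n\geq1$ with $s_n(-j_n)\geq h_n$. Then $j_n\to\infty$ and
\begin{equation}\label{balanced}
s_n(t)\leq h_n\leq s_n(-j_n)\leq h_n+\|\varphi_5\|\qquad\text{for all }t>-j_n .
\end{equation}
Put $w_n=f^{-j_n}(u_n)$ and $y_n=f^{k_n}(u_n)$. Let $\gamma_n$ be the piece of orbit from $w_n$ to $y_n$.

By \eqref{balanced}, the forward sums of $\varphi_5$ from $w_n$ and from $y_n$ are all nonpositive. The backward sums of $\varphi_5$ from $y_n$ along $\gamma_n$ are nonnegative, except possibly the last one. Since (b) holds and $\psi(w_n)>10\vep$, the piece $\gamma_n$ is a $2\vep$-string. The sum of $\varphi_5$ along it is bounded, and its length tends to infinity.

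Any limit point of $(w_n)$ has its whole orbit in $\overline{O'}$. So, after passing to a subsequence, $w_n$ tends to a point $p'\in\orb(p)$, which is bi-Pliss by (c). We may also assume that $d(y_n,y_1)<\delta_1$ for all $n$.

The forward orbit of $y_1$ converges to $\orb(p)$, where $\psi>10\vep$. Hence we can fix a large $r$ such that $d(f^ry_1,p')<\delta_1/2$ and $\gamma=(y_1,\dots,f^ry_1)$ is a $2\vep$-string.

For large $n$, the strings $\gamma_n$ and $\gamma$ form a periodic $\delta_1$-chain as in Lemma~\ref{close}. As $\gamma$ is fixed, the mean of $\varphi$ along this chain tends to $-5\vep$. This contradicts that lemma. \qed

\section{Long pieces of orbit far from Pliss points: proof of Proposition~\ref{select}}\label{p2}

If each $x\in H$ had $S_n\varphi(x)<0$ for some $n\geq1$, then $E$ would be uniformly contracting, by (a) and compactness. So some $b\in H$ has $S_n\varphi(b)\geq0$ for all $n\geq1$. Then $s(k)=S_k\varphi_3(b)$ tends to $+\infty$ with $k$. Call $k\geq0$ a \emph{record} if $s(k)\geq s(j)$ for $0\leq j\leq k$. There are infinitely many records.

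Suppose that the proposition fails. Then for each $N$ there is $R_N$ such that every piece of orbit of length $R_N$ in $H$ meets $Q_N$. We claim:
\begin{itemize}
\item[$(*)$] for every record $k$ there is a record $k'\in[k,k+R_N]$ with $f^{k'}b\in Q_N$.
\end{itemize}
Indeed, take $t\in[k,k+R_N]$ with $f^tb\in Q_N$, and let $k'$ be the last record up to time $t$. Then $s\leq s(k')$ on $[k',t]$, and $s\leq s(t)\leq s(k')$ on $[t,t+N]$.

Let $Z_N$ be the set of points $f^kb\in Q_N$ for which $k\geq N$ is a record. These sets decrease, and they are nonempty by $(*)$. So $Z=\bigcap_N\overline{Z_N}$ is compact and nonempty. Its points satisfy $S_n\varphi_3\leq0\leq S_n^-\varphi_3$ for all $n\geq1$, so they are bi-Pliss. Fix $N$ such that $Z_N$ lies in the $\delta_1/4$-neighborhood of $Z$. Then fix $N'$ with $\vep N'\geq(R_N+1)\|\varphi_3\|$.

Given $x\in Z$, choose a record $k$ with $f^kb\in Q_{N'}$ and $d(f^kb,x)<\delta_1/4$. Let $k_1$ be the first time after $k$ with $s(k_1)>s(k)$. It is a record, and $k_1>k+N'\geq N'$. Increasing $N'$ if necessary, we have $k_1\geq N$. By $(*)$ there is then a record $k_2\in[k_1,k_1+R_N]$ with $f^{k_2}b\in Z_N$. We have
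\[
\begin{aligned}
s(t)-s(k)&\leq0 &&\text{for }k\leq t<k_1,\\
s(t)-s(k)&\leq(R_N+1)\|\varphi_3\|\leq\vep(t-k) &&\text{for }k_1\leq t\leq k_2 .
\end{aligned}
\]
Since $k_2$ is a record, $(f^kb,\dots,f^{k_2}b)$ is therefore a $2\vep$-string along which the sum of $\varphi_3$ is nonnegative. It starts within $\delta_1/4$ of $x$ and ends within $\delta_1/4$ of some $x'\in Z$.

Repeat the construction from $x'$, and so on. Two of the points $x,x',x'',\dots$ are at distance less than $\delta_1/2$. The strings between them form a periodic $\delta_1$-chain along which $\varphi$ has mean at least $-3\vep$. This contradicts Lemma~\ref{close}. \qed

\section{Creating high homoclinic orbits: proof of Proposition~\ref{high}}\label{p3}

Fix an integer $L>0$. We shall find a point of $\Gamma$ of height greater than $L$. The hypothesis persists when $N$ is increased, so we may assume that $Q_N$ lies in the $\delta_0$-neighborhood of $Q$.

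\subsection{A point with a weak past}

The set $H\setminus Q_N$ is open in $H$, so there are homoclinic orbits that avoid $Q_N$ for arbitrarily long times. Each of them later enters $Q_N$, by (c). Hence there are homoclinic points $x_n\in Q_N$ with $f^{-j}x_n\notin Q_N$ for $1\leq j\leq n$. We may assume that $x_n\to x\in Q_N$. Choose $x^*\in Q$ and $D\in\mathcal B$ with $x\in D\subset B(x^*,\delta_0)$.

Write $s(t)=S_t\varphi_3(x)$ for $t\in\mathbb Z$. Then $s\leq0$ on $[0,N]$, and each $t<0$ has a successor $t'\in(t,t+N]$ with $s(t')\geq s(t)$. For $i,j\geq0$, follow successors from $-i-j$ until a time $t\in[-i,-i+N)$ is reached. This gives $s(-i-j)\leq s(t)\leq s(-i)+N\|\varphi_3\|$, and $s(-j)\leq0$ when $i=0$. In terms of $\varphi_4$,
\begin{equation}\label{past}
S_j^-\varphi_4(x)\geq\vep j,\qquad
S_j^-\varphi_4(f^{-i}x)\geq\vep j-N\|\varphi_3\| .
\end{equation}
Let $K=\overline{\orb^-(x)}$, so that $f^{-1}(K)\subset K$. By \eqref{past} we can fix $\ell$ such that the continuous function $\beta=S_\ell^-\varphi_4$ is at least $3$ on $K$. On $\orb(p)$ it is negative.

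\subsection{The point where we perturb}

By (G1) there are only countably many periodic points. Choose $\kappa\in(2,3)$ which is not a value of $\beta$ at any of them, and let $W=\{\beta>\kappa\}$. This is an open neighborhood of $K$.

The backward orbit of $x_n$ converges to $\orb(p)$, so it leaves $W$. For large $n$, let $t_n$ be the largest integer such that $x_n,f^{-1}x_n,\dots,f^{-t_n}x_n$ all lie in $W$. Since $x_n\to x$, we have $t_n\to\infty$. We may assume that $z_n=f^{-t_n}x_n$ converges to a point $z\in H$. Then
\[
\beta(f^{-1}z)\leq\kappa,\qquad \beta(f^iz)\geq\kappa\quad\text{for all }i\geq0 .
\]
The point $z$ is not periodic, since otherwise $\beta(f^{-1}z)=\kappa$. No iterate $f^iz$ with $i\geq0$ lies in $K$, since otherwise $f^{-1}z\in K\subset W$.

\subsection{First perturbation: climbing from $p$}

Let $\mathcal O_1$ be the set of those $g$ for which there are $u\in W^u(p_g,g)$ and $m\geq1$ such that, with $y=g^m(u)$:
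\begin{itemize}
\item[(i)] $\overline{\orb^-(u,g)}\subset O$, the points $u,g(u),\dots,g^m(u)$ lie in $V$, and $y\in D$;
\item[(ii)] $S_j^-\varphi_4(y,g)>0$ for $1\leq j\leq m$, and $S_m^-\varphi_4(y,g)>L$.
\end{itemize}
This set is open, because local unstable manifolds vary continuously.

\begin{lem}\label{climb}
$f\in\mathcal O_1$.
\end{lem}

\begin{proof}
By (G4) it suffices to show that every neighborhood $\mathcal U$ of $f$ meets $\mathcal O_1$. Shrink $\mathcal U$ so that $|S_\ell^-\varphi_4(\cdot,g)-\beta|<1$ on $M$ for all $g\in\mathcal U$. Apply Theorem~\ref{connect} at $z$, with $U$ so small that
\[
\overline\Delta\subset\big(V\cap\{\beta>2\}\big)\setminus K .
\]
Since $z\in H$, the set $U'$ contains a homoclinic point. Write it as $f^k(u)$, with $k\geq1$ so large that $\orb^-(u)\subset O\setminus(\overline\Delta\cup K)$. This is possible because $\orb(p)$ misses $\overline\Delta\cup K$. The point $u$ and the integer $k$ are now fixed.

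For large $n$ we have $z_n\in U'$ and $x_n\in D\setminus\Delta$. Theorem~\ref{connect} gives $g_n\in\mathcal U$, equal to $f$ outside $\Delta$, and $m_n\geq1$ with $g_n^{m_n}(u)=x_n$. The backward orbit of $u$ is unchanged, so $u\in W^u(p,g_n)$. The piece of $g_n$-orbit from $u$ to $x_n$ has no repeated point and lies in
\[
\{u,\dots,f^ku\}\cup\Delta\cup\{z_n,\dots,x_n\}\subset V .
\]
In particular (i) holds.

All but at most $k+1$ points of this piece satisfy $\beta>2$, and hence $S_\ell^-\varphi_4(\cdot,g_n)>1$. Cutting sums into blocks of length $\ell$, we obtain a constant $C$, independent of $n$, such that
\begin{equation}\label{linear}
S_j^-\varphi_4(x_n,g_n)\geq j/\ell-C\qquad\text{for }1\leq j\leq m_n .
\end{equation}
On the other hand, $K$ misses $\overline\Delta$. So for each fixed $j$ and all large $n$ we have $g_n^{-j}(x_n)=f^{-j}(x_n)$, and this point tends to $f^{-j}x\in K$. As $u\notin K$, it follows that $m_n\to\infty$. It also follows, by \eqref{past}, that the sums in \eqref{linear} with $j\leq C\ell$ are positive for large $n$. The remaining ones are positive by \eqref{linear}, and the last one tends to infinity. So (ii) holds, and $g_n\in\mathcal O_1$ for large $n$.
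\end{proof}

\subsection{Getting back into the class}

We now return to $f$ itself. Let $u$, $m$ and $y=f^m(u)$ be given by Lemma~\ref{climb}. The backward half-orbit of $y$ is an $\vep$-string in $V$: use (ii) and (b) for the first $m$ steps, and $\psi>10\vep$ on $O$ afterwards. The forward half-orbit of $x^*\in Q$ is also an $\vep$-string, and $d(y,x^*)<\delta_0$.

Lemma~\ref{glue} gives a point $\xi$ whose orbit $\eta_0$-shadows these two strings and is asymptotic to both. Thus $\xi\in W^u(p)$ and $\omega(\xi)\subset H$, so $\xi\in H$ by (G2). By the choice of $\eta_0$, the point $u'=f^{-m}(\xi)$ satisfies
\begin{equation}\label{highpoint}
\overline{\orb^-(u')}\subset O',\qquad S_m\varphi_5(u')\geq S_m\varphi_4(u)>L .
\end{equation}
In particular $\xi\notin\orb(p)$, so $\xi$ is not periodic.

\subsection{Second perturbation: returning to $p$}

Let $\mathcal O_2$ be the open set of those $g$ for which $p_g$ has a transverse homoclinic point $v$ with $\overline{\orb^-(v,g)}\subset O'$ and $S_j\varphi_5(v,g)>L$ for some $j\geq1$.

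Given an open neighborhood $\mathcal U$ of $f$, apply Theorem~\ref{connect} at $\xi$. Put $a=f^{-1}(\xi)$, and take $U$ so small that $\overline\Delta$ misses the compact set $\orb^-(a)\cup\orb(p)$. Since $\xi\in H$, the set $U'$ contains a homoclinic point. Let $a'$ be a forward iterate of it whose forward orbit misses $\Delta$.

We obtain $g\in\mathcal U$ for which $a'$ lies on the forward orbit of $a$. The backward orbit of $\xi$ and the forward orbit of $a'$ are unchanged. So $u'\in W^u(p,g)\cap W^s(p,g)$, and \eqref{highpoint} holds for $g$. An arbitrarily small perturbation of the derivative at $\xi$, keeping this orbit, makes the intersection transverse. Hence $\mathcal U$ meets $\mathcal O_2$.

By (G4), $f\in\mathcal O_2$. That is, $\Gamma$ contains a point of height greater than $L$. This proves Proposition~\ref{high}, and with it the Contraction Theorem and the Main Theorem. \qed

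\end{document}
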